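\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bcw}{\mathbin{\bigcirc\mkern-15mu\wedge}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cR}{{\cal R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}
\title{Uniqueness of the renormalized volume functionals in conformal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chang and Fang proved that the renormalized volume coefficients $v^{(2k)}$ are variational in a conformal class, and asked whether they are unique. In every dimension $n\ge3$ we find all variational invariants which are smooth functions of the curvature tensor and the Fefferman--Graham coefficients. They are the linear combinations of the $v^{(2k)}$, curvatures of Gauss--Bonnet type, and functions of the Weyl tensor. We also prove a converse of the Chang--Fang theorem for all $k$, including $2k=n$.
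\end{abstract}

\section{Introduction}

In this article we determine which curvature invariants share the variational property of the renormalized volume coefficients. Let $(M^n,g)$ be a Riemannian manifold, $n\ge3$, and write
$$Rm=W+P\bcw g,$$
with $W$ the Weyl tensor and $P$ the Schouten tensor. Let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues of $P$. Viaclovsky [V00] showed that $\sigma_k$ is variational in a conformal class if $k\le2$ or if the class is locally conformally flat. Branson and Gover [BG08] showed that for $3\le k\le n$ it is variational in no other class.

We fix our terminology. A natural tensor is a linear combination of contractions of products of $g$, $g^{-1}$ and the $\nabla^jRm$. Its weight is the number of derivatives of $g$ in each term. We put $g_t=e^{2t\phi}g$ and $D=\frac{d}{dt}|_{t=0}$.

\begin{definition}
The conformal gradient $\cE(I)$ of a natural scalar $I$ is defined on closed manifolds by
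$$D\int_M I(g_t)\,dv_{g_t}=\int_M\cE(I)\,\phi\,dv_g .$$
An invariant $I$ is variational if $\phi\mapsto D[I(g_t)]$ is formally self-adjoint for every $g$. It is of first (second) order if $I(e^{2\phi}g)$ depends only on the $1$-jet ($2$-jet) of $\phi$.
\end{definition}

Self-adjointness is the condition for $I$ to be the gradient of some functional on the conformal class; see [BG08].

The Poincar\'e metric of Fefferman and Graham [FG12] has the form $r^{-2}(dr^2+h_r)$, where
$$h_r=g+r^2g^{(2)}+r^4g^{(4)}+\cdots,\qquad
\sqrt{\frac{\det h_r}{\det g}}=1+r^2v^{(2)}+r^4v^{(4)}+\cdots .$$
For odd $n$ we take the even formal solution, and all coefficients are natural. For even $n$, the tensors $g^{(2l)}$ are defined for $2l<n$ and the scalars $v^{(2k)}$ for $2k\le n$. One has $(-2)^kv^{(2k)}=\sigma_k$ if $k\le 2$ or if $g$ is locally conformally flat [GJ07].

The theorem of Chang and Fang [CF08] says that for $2k\le n$ the invariant $I=v^{(2k)}$ satisfies
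\begin{equation}\label{CF}
\cE(I)=(n-2k)I .
\end{equation}
Thus for $2k<n$ the critical metrics of $\int I\,dv$ at fixed volume have constant $I$, and for $2k=n$ the integral is conformally invariant (a case due to Graham [G00]). Graham [G09] later showed that $v^{(2k)}$ is variational and of second order whenever it is defined, and the second variation was computed in [CFG14].

Chang and Fang asked about the uniqueness of extensions of $\sigma_k$ with the property (\ref{CF}). Some restriction is needed, since every $\cE(L)$ of weight $2k$ satisfies (\ref{CF}); see [CLY19]. We allow an arbitrary function of the curvature tensor and of the tensors from which $v^{(2k)}$ is built.

\begin{definition}
An algebraic invariant is a smooth $O(n)$-invariant function of $Rm$ and of the trace-free parts of finitely many of $g^{(4)},g^{(6)},\dots$, defined on an open set of values of these tensors.
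\end{definition}

The tensor $g^{(2)}=-P$ and the traces of the $g^{(2l)}$ are polynomials in these variables. We do not assume that the function is polynomial or homogeneous.

There is a second family of examples. For $2j<n$ let
$$E_j(Rm)^a_b=\delta^{a\,c_1\cdots c_{2j}}_{b\,e_1\cdots e_{2j}}
R_{c_1c_2}{}^{e_1e_2}\cdots R_{c_{2j-1}c_{2j}}{}^{e_{2j-1}e_{2j}}$$
be Lovelock's divergence-free tensor [Lo71], and for $2k\le n+1$ put
$$G_k=\int_0^1\la E_{k-1}(W+tP\bcw g),P\ra\,dt .$$
For $2k\le n$ this is the $k$-th Gauss--Bonnet curvature, up to a factor and a polynomial in $W$. For $2k=n+1$ it is, in the same sense, the invariant of Oliva and Ray [OR10]. It is a nonzero multiple of $\sigma_k$ if $k\le2$ or $W=0$.

Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge3$. An algebraic invariant $I$ is variational if and only if, near each point of its domain,
$$I=\sum_{k\ge1}c_k\,v^{(2k)}+\sum_{3\le k\le\frac{n+1}2}b_k\,G_k+U(W).$$
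Here $c_k$ and $b_k$ are constants, the first sum is finite, with $2k\le n$ if $n$ is even, and $U$ is a smooth function of the Weyl tensor alone.
\end{theorem}

For $2k=n$ the identity (\ref{CF}) is weaker than being variational. A separate argument for this case gives the converse of the Chang--Fang theorem for all $k$ and $n$.

\begin{theorem}\label{unique}
Let $n\ge3$, $k\ge1$, and let $I$ be an $O(n)$-invariant polynomial of weight $2k$ in the tensors $g^{(2l)}$.

(a) If $n$ is odd or $2k\le n$, then $I$ satisfies (\ref{CF}) if and only if $I$ is a constant multiple of $v^{(2k)}$.

(b) If $n$ is even and $2k>n$, then $I$ satisfies (\ref{CF}) only if $I=0$.

(c) If $2k\le n$ and $\cE(I)$ is any polynomial in the $g^{(2l)}$, then $I$ is a constant multiple of $v^{(2k)}$.
\end{theorem}

By Theorem~\ref{main}, for even $n$ and $n/2<k\le n$ no variational algebraic invariant extends $\sigma_k$. An extension of second order exists nevertheless.

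\begin{theorem}\label{range}
Let $n\ge3$ and $2k\ne n$. A natural scalar $I$ of weight $2k$ is of second order and satisfies (\ref{CF}) if and only if $I=\cE(L)$, where $L$ is a natural scalar of weight $2k$ which is a linear combination of minors of $P$ (of sizes $0,\dots,n$) with first order coefficients. In particular, for $1\le k\le n$ and $2k\neq n$,
\begin{equation}\label{hat}
\sigma_k-\frac1{n-2k}\nabla_a\nabla_b\frac{\partial\sigma_k}{\partial P_{ab}}
\end{equation}
is such an invariant, and it equals $\sigma_k$ on locally conformally flat manifolds.
\end{theorem}

\begin{remark}
The ``if'' parts of Theorems~\ref{main} and~\ref{unique} follow from [CF08], [G09] and [Lo71]. For functions of $Rm$ alone, Theorem~\ref{main} reduces to Lovelock's theorem; this case was recently treated by Murcia [M26] in the language of traced field equations. The variational invariants of weight at most six were listed in [CLY19]. The appearance of minors in second order Euler--Lagrange equations is classical [AD80].
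\end{remark}

We prove Theorem~\ref{main} in Section 2 and Theorem~\ref{unique} in Section 3. In Section 4 we prove Theorem~\ref{range}, and show by an example of weight six that Theorem~\ref{main} fails if the Cotton tensor is admitted as a further variable.

\section{Proof of Theorem~\ref{main}}

We work in orthonormal frames, which are rescaled with the metric, and sum over repeated indices.

Let $\cR$ be the algebra of components of natural tensors, graded by weight. It is the polynomial algebra on the Taylor coefficients of $g$ in normal coordinates. The \emph{linear part} of an element is its linearization at the flat metric. Homogeneous elements with independent linear parts belong to a system of free generators, so their values at a point can be prescribed arbitrarily.

Let $\cJ\subset\cR$ be the subalgebra of first order elements. For $j\ge2$ let $S^j$ be the symmetrization of $\nabla^{j-2}P$. A conformal change with $\phi=O(|x|^j)$ changes $S^j(0)$ by $-\nabla^j\phi(0)$ and fixes the lower $S^i(0)$. So every $1$-jet of a conformal factor extends uniquely to an infinite jet for which all $S^j(0)$ vanish. This is the normal form of [FG12, Chapter 8]. Evaluation in this normal form is a projection $\cR\to\cJ$ whose kernel is generated by the $S^j$. Hence $\cJ$ is a polynomial algebra and
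\begin{equation}\label{free}
\cR=\cJ[P,S^3,S^4,\dots].
\end{equation}
The second order elements form the subalgebra $\cJ[P]$.

For $u\in\cJ$ of weight $m$ we define $K_au$ and $\cD_au$ by
$$Du=-m\phi u+\phi_aK_au,\qquad \cD_au=\nabla_au+P_{ab}K_bu$$
(cf.\ [Bo07]). Since $DP_{ab}=-2\phi P_{ab}-\phi_{ab}$, both $K_a$ and $\cD_a$ are derivations of $\cJ$. For a function $f$ of $P$ we introduce the matrices
$$Tf=\partial f/\partial P\ \ \mbox{(symmetric)},\qquad Qf=f\,{\rm Id}-(Tf)P .$$

\begin{lemma}\label{crit}
Let $I=F(P,u)$ be a scalar invariant which is a smooth function of $P$ and of finitely many $u\in\cJ$, and put $V_a=\nabla_b(TF)_{ab}+\sum_u\partial_uF\,K_au$. Then
\begin{equation}\label{V}
V_a=\frac{\partial (TF)_{ab}}{\partial P_{ij}}\nabla_bP_{ij}
+\sum_u\big[(T\partial_uF)_{ab}\,\cD_bu+(Q\partial_uF)_{ab}\,K_bu\big],
\end{equation}
and $I$ is variational if and only if $V=0$. If $I$ is natural of weight $2k$, then
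\begin{equation}\label{grad}
\cE(I)=(n-2k)I-\nabla_aV_a .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Formula (\ref{V}) is the chain rule. Up to a multiple of $\phi$, which is $-2kI\phi$ in the homogeneous case, $DI$ equals $-\nabla_a((TF)_{ab}\phi_b)+V_a\phi_a$. Both assertions follow. \qed

We next recall some facts about the expansion. Put $\rho=-r^2/2$, $g_\rho=h_r$, $'=\partial_\rho$ and $v_k=(-2)^kv^{(2k)}$, so that $v=\sum v_k\rho^k$ is the volume ratio. Graham [G09, \S2] constructs trace-free symmetric tensors $\Omega^l$ of first order and weight $2l+2$, for $l\ge1$, with $l\le n/2-2$ if $n$ is even. They vanish for locally conformally flat metrics. With $\Omega^0=P$ they satisfy
$$\partial_\rho^{l+1}g_\rho|_{\rho=0}=2\Omega^l+\mbox{a sum of products of }\Omega^0,\dots,\Omega^{l-1}.$$
Thus the algebraic invariants are the invariant functions $F(P,W,\Omega^1,\dots,\Omega^s)$. By [G09, \S1],
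\begin{equation}\label{law}
Dg_\rho=2\phi(1-\rho\partial_\rho)g_\rho+{\cal L}_Yg_\rho,\qquad
Y^i=-\int_0^\rho g_\tau^{ij}\,d\tau\ \phi_j .
\end{equation}
The Einstein equations [FG12, (3.17)] include
\begin{equation}\label{ein}
g_\rho^{jm}(\nabla^\rho_jg'_{im}-\nabla^\rho_ig'_{jm})=0,\qquad
(\log v)''=-\tfrac14\Tr\,(g_\rho^{-1}g_\rho')^2,
\end{equation}
modulo $O(\rho^{n/2-1})$ if $n$ is even. For $s\ge1$, the coefficient of $\rho^s$ in the second equation gives
\begin{equation}\label{top}
v_{s+2}=-\frac{2}{(s+2)!}\la P,\Omega^s\ra+\mbox{a polynomial in }P,\Omega^1,\dots,\Omega^{s-1}.
\end{equation}

For $l\ge1$ let $X^l_{ijm}$ be the totally trace-free part of $\cD_m\Omega^l_{ij}$. Let $X^0_{ijm}=\nabla_mP_{ij}-S^3_{ijm}$, which is equivalent to the Cotton tensor. Let $Z$ be the totally trace-free part of $\nabla W$, so that $\nabla W-Z$ is linear in $X^0$. All these tensors are of first order, and $KW=0$.

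\begin{lemma}\label{jets}
(a) The tensors $P$, $S^3$, $W$, $Z$, $X^0$ and $\Omega^l$, $X^l$ $(1\le l\le s)$ can be prescribed independently at a point, subject only to their algebraic symmetries. For $l\ge1$, $X^l$ can be any totally trace-free tensor symmetric in $ij$.

(b) Modulo terms linear in $X^0,\dots,X^{l-2}$, with coefficients polynomial in $\Omega^1,\dots,\Omega^{l-1}$,
\begin{align}
\cD_m\Omega^l_{ij}&\equiv X^l_{ijm}&&(l\ge1),\label{DO}\\
K_m\Omega^{l+1}_{ij}&\equiv-(l+2)X^l_{ijm}+X^l_{jmi}+X^l_{imj}&&(l\ge0).\label{KO}
\end{align}
\end{lemma}

\noindent{\bf Proof.} (a) We check independence of the linear parts in each weight. In weights 2 and 3 this is the usual decomposition of $Rm$ and $\nabla Rm$.

For the higher weights, perturb the flat metric by $Ee^{p\cdot x}$, with $p,E\ne0$ real, $\Tr E=0$ and $Ep=0$. By the linearized Einstein equation, $g_\rho$ is perturbed by $y(\rho)Ee^{p\cdot x}$, where
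$$\rho y''+(1-\tfrac n2)y'=\tfrac12|p|^2y,\qquad y(0)=1.$$
None of the determined Taylor coefficients of $y$ vanishes. So at $x=0$ the linear parts of $\Omega^l$ and $X^l$, $l\geq1$, are nonzero multiples of $E$ and $E\otimes p$. Now $\Omega^l$ takes values in an irreducible $O(n)$-module. The tensor $X^l$ takes values in a sum of two inequivalent ones, the symmetric tensors and the kernel of symmetrization, and $E\otimes p$ has a nonzero component in each. This proves (a).

(b) Use (\ref{law}) at a point where $\phi=0$ and $\nabla^2\phi=0$. It shows that $K\Omega^{l+1}$ is linear in the $\nabla\Omega^j$, with coefficients polynomial in the $\Omega^i$ $(i,j\ge0)$. With $\gamma=2\sum\Omega^l\rho^{l+1}/(l+1)!$, the terms with constant coefficients are given by
$$K_m\gamma_{ij}=-\rho\nabla_m\gamma_{ij}+\int_0^\rho(\nabla_i\gamma_{jm}+\nabla_j\gamma_{im}).$$
The coefficient of $\rho^{l+2}$ yields the right side of (\ref{KO}), with $\nabla\Omega^l$ in place of $X^l$. In the same way, the first equation in (\ref{ein}) expresses the divergence of $\Omega^l$, $l\ge1$, linearly in the $\nabla\Omega^j$, with polynomial coefficients having no constant term.

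The identities to be proved involve only first order quantities, so we may assume $P=S^3=0$ at the point. Then $\nabla P=X^0$ and $\nabla\Omega^j=\cD\Omega^j$ for $j\geq1$. Each remainder term contains some $\nabla\Omega^j$ and at least one $\Omega^i$ with $i\ge1$. It has weight $2l+3$, so $i+j\le l-1$. Induction on $l$ completes the proof. \qed

We also need some linear algebra. We extend tensors, directional derivatives and the inner product complex multilinearly. We write $xy=\frac12(x\otimes y+y\otimes x)$ and $x^2=x\otimes x$. \emph{From now on $\xi\neq0$ is a complex null vector and $\eta\perp\xi$.} The squares $\xi^2$ span the trace-free symmetric tensors. By irreducibility, the tensors $(p\wedge q)^2$, with $p,q$ spanning a totally null plane, span the Weyl tensors.

We multiply double forms, that is, elements of $\Lambda\otimes\Lambda$, factor by factor. Let ${\cal C}_j$ be the span of the products $x_1^2\cdots x_j^2$. It is also the span of the powers $P^j$, and $\la x_1^2\cdots x_j^2,P^j\ra=j!\det P(x_a,x_b)$.

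\begin{lemma}\label{alg}
(a) Let $\alpha(x_1,\dots,x_m)$ be a polynomial, homogeneous of degree two in each vector, and unchanged by $x_1\mapsto x_1+tx_i$ for all $i>1$. Then $\alpha$ is a quadratic form in $x_1\wedge\dots\wedge x_m$.

(b) A smooth function $f(P)$ on a ball satisfies $d^2f(x^2,x^2)=0$ for all $x$ if and only if $f=\sum_j\la A_j,P^j\ra$ with $A_j\in{\cal C}_j$, that is, $f$ is a linear combination of minors. The $A_j$ are unique.

(c) Let $f_E(P)$ depend linearly on a trace-free symmetric tensor $E$, and suppose $(Tf_{\xi\xi})\eta=0$ for all $\xi,\eta$. Then $f_E=\la a+cP,E\ra$ for a constant trace-free symmetric $a$ and a constant $c$.
\end{lemma}

\noindent{\bf Proof.} (a) For the $\mathfrak{sl}_2$ acting on $(x_1,x_i)$, $\alpha$ is a highest weight vector of weight zero, hence invariant. So $\alpha$ is $SL_m$-invariant, and the first fundamental theorem for $SL_m$ applies.

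(b) Minors are affine in directions of rank one. Conversely, polarization gives $d^2f(x^2,xy)=0$, so (a) applies to $d^jf(x_1^2,\dots,x_j^2)$. Thus $d^{n+1}f=0$, and each homogeneous part of $f$ has the stated form. Uniqueness holds because the $P^j$ span ${\cal C}_j$.

(c) A symmetric matrix which kills $\xi^\perp$ is a multiple of $\xi^2$. So every $\xi^2$ is an eigenvector of $E\mapsto Tf_E$. The punctured null cone is connected for $n\ge3$, hence $Tf_E=c(P)E$. Then $dc\wedge\la E,dP\ra=0$ for all $E$, and $c$ is constant. \qed

\noindent{\bf Proof of Theorem~\ref{main}.}
The $v_k$ are variational by [G09, Theorem 1.5]. The expression $\la dE_{k-1}(P_1\bcw g),P_2\ra$ is symmetric in $P_1$ and $P_2$, so $TG_k=E_{k-1}$. Hence $V=0$ for $G_k$, and clearly also for $U(W)$.

Conversely, let $F(P,W,\Omega^1,\dots,\Omega^s)$ be variational. We work on a small product of balls, use only the infinitesimal $O(n)$-invariance of $F$, and induct on $s$. We write $\partial^l_E$ for the derivative in $\Omega^l$ in the direction $E$. We write $\partial_w$ for the derivative in $W$ in the direction $w=(p\wedge q)^2$, where $p,q$ span a totally null plane $\Pi$. If $n=3$ there is no variable $W$, and all statements about $\partial_w$ are to be omitted.

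By Lemma~\ref{jets}, (\ref{V}) is linear in the independent variables $S^3$, $Z$ and $X^l$, and the coefficient of each must vanish. Taking $S^3=x\otimes x\otimes x$ and using Lemma~\ref{alg}(b), we see that $F$ is a polynomial in $P$. So all identities below hold for every $P$. Taking $Z=w\otimes p$ gives
\begin{equation}\label{EZ}
(T\partial_wF)\,p=0\qquad\mbox{for all }p\in\Pi .
\end{equation}
We test the variable $X^l$ with the value $\xi^2\otimes\eta$. For $l=0$ this means $\nabla P=\xi^2\otimes\eta$. The right side of (\ref{KO}) then becomes
\begin{equation}\label{test}
-(l+2)\,\xi^2\otimes\eta+2\,\xi\eta\otimes\xi .
\end{equation}

\medskip\noindent{\it Step 1: the case $s=0$.} This is Lovelock's theorem, whose proof we recall because $F$ is only locally defined. The tensor $A=TF$ is a divergence-free function of $Rm$. For any real $p,q$ we may take $\nabla Rm=(p\wedge q)^2\otimes p$. So $dA((p\wedge q)^2)$ kills $p$, and likewise $q$. By Lemma~\ref{alg}(a),
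$$d^jA\big((p_1\wedge q_1)^2,\dots,(p_j\wedge q_j)^2\big)(x,x)$$
is a quadratic form in $x\wedge p_1\wedge q_1\wedge\dots\wedge p_j\wedge q_j$. It vanishes for $2j\ge n$, so $A$ is a polynomial. For the part of $A$ of degree $j$, the form is $SO(n)$-invariant, hence a multiple of the squared norm. That part is therefore a multiple of $E_j$. So $F-\sum b_kG_k$ is independent of $P$ for suitable constants $b_k$. Since $G_1,G_2$ are multiples of $v_1,v_2$, the theorem holds for $s=0$.

\medskip\noindent{\it Step 2: subtracting $v_{s+2}$.} Let $s\ge1$. The variable $X^s$ occurs only in $\cD\Omega^s$, so $(T\partial^s_{\xi\xi}F)\eta=0$. By Lemma~\ref{alg}(c),
$$\partial^s_EF=\la a+cP,E\ra,$$
where $a$ and $c$ are functions of $W$ and the $\Omega^l$, $l\ge1$. We claim that $c$ is constant.

Applying $\partial_E^s$ to (\ref{EZ}) gives $(\partial_wc)Ep=0$, so $\partial_wc=0$. By Lemma~\ref{jets}(b), the quantities $\cD u$ and $Ku$ in (\ref{V}) do not contain the variable $\Omega^s$. Apply $\partial^s_E$ to the equation $V=0$ and take the part linear in $P$. This gives
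$$\big(\la P,E\ra\,{\rm Id}-EP\big)Kc=0 .$$
With $P={\rm Id}$ we get $Kc=0$. Suppose $c$ is independent of the $\Omega^j$ with $j>l$, where $1\le l\le s$. By (\ref{test}), the coefficient of $X^{l-1}$ in $Kc$ gives
$$(l+1)(\partial^l_{\xi\xi}c)\,\eta=2(\partial^l_{\xi\eta}c)\,\xi.$$
As $n\ge3$, we can choose $\eta$ independent of $\xi$, and so $c$ is independent of $\Omega^l$. Descending induction on $l$ proves the claim.

By (\ref{top}), we may subtract a multiple of $v_{s+2}$ from $F$ and assume that $c=0$. It remains to prove that $a=0$. Then $F$ is independent of $\Omega^s$, and the induction hypothesis applies.

\medskip\noindent{\it Step 3: an identity for $s\ge2$.} Now $T\partial^s_EF=0$, so $\cD\Omega^s$ drops out of (\ref{V}). The coefficient of $X^{s-1}$ gives
\begin{equation}\label{E1}
(T\partial^{s-1}_{\xi\xi}F)\eta=(s+1)a(\xi,\xi)\eta-2a(\xi,\eta)\xi .
\end{equation}
Subtract a particular solution and apply Lemma~\ref{alg}(c). We find that $\partial^{s-1}_EF$ is affine in $P$, with
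$$B_E:=T\partial^{s-1}_EF=(s+1)\la a,E\ra\,{\rm Id}-2(aE+Ea)+c'E$$
for some function $c'$. Put
$$R(\eta)=s\,(Q\partial^{s-1}_{\xi\xi}F)\eta-2\,(Q\partial^{s-1}_{\xi\eta}F)\xi .$$
The vector $B_{\xi\xi}\eta$ is the right side of (\ref{E1}), and
$$B_{\xi\xi}\xi=(s-1)a(\xi,\xi)\xi,\qquad B_{\xi\eta}\xi=s\,a(\xi,\eta)\xi-a(\xi,\xi)\eta .$$
Therefore
\begin{align*}
\xi\cdot R(\eta)&=-(s^2-s+2)\,a(\xi,\xi)P(\xi,\eta)+2s\,a(\xi,\eta)P(\xi,\xi),\\
\eta\cdot R(\xi)&=-(s^2-s-2)\,a(\xi,\xi)P(\xi,\eta)+2(s-2)\,a(\xi,\eta)P(\xi,\xi),
\end{align*}
and so
\begin{equation}\label{obs}
\xi\cdot R(\eta)-\eta\cdot R(\xi)=4\big[a(\xi,\eta)P(\xi,\xi)-a(\xi,\xi)P(\xi,\eta)\big].
\end{equation}
The right side vanishes for all $P,\xi,\eta$ only if $a=0$.

If $s\ge3$, the coefficient of $X^{s-2}$ in (\ref{V}) gives $R(\eta)=(T\partial^{s-2}_{\xi\xi}F)\eta$. This matrix is symmetric, so (\ref{obs}) vanishes and $a=0$.

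\medskip\noindent{\it Step 4: the cases $s=2$ and $s=1$.} These differ because $X^0$ also occurs in $\nabla W$. We show that $a$ is constant. Being invariant and trace-free, it then vanishes.

Let $s=2$. The coefficient of $X^0$ expresses $R(\eta)$ as a combination, with constant coefficients, of first derivatives of $TF$ in $P$ and $W$. Differentiate this in $\Omega^1$ or $\Omega^2$. Since $\partial^1_EF$ and $\partial^2_EF$ are affine in $P$, the result is independent of $P$. By (\ref{obs}), $a$ is independent of $\Omega^1$ and $\Omega^2$.

Next, given a null $\xi\notin\Pi$, choose $0\ne p\in\Pi$ with $p\perp\xi$. Apply $\partial_w$ to (\ref{E1}) with $\eta=p$. The left side vanishes by (\ref{EZ}), so $\partial_wa(\xi,\xi)=0$. Hence $\partial_wa=0$.

Let $s=1$. Then $A=TF$ depends only on $Rm$, and for $\nabla P=\xi^2\otimes\eta$ the equation $V=0$ reads
\begin{equation}\label{E0}
\operatorname{div}A=2a(\xi,\xi)\eta-2a(\xi,\eta)\xi .
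\end{equation}
So $a$ is independent of $\Omega^1$. With $\xi$ and $p$ as above, choose $\eta\perp\xi$ with $\eta\cdot p\ne0$. Apply $\partial_w$ to (\ref{E0}) and contract with $p$. The left side vanishes, because $(\partial_wA)p=0$ identically in $Rm$. Again $\partial_wa=0$, and the proof is complete. \qed

\section{Proof of Theorem~\ref{unique}}

Suppose first that $2k\ne n$ and that $I$ satisfies (\ref{CF}). Then $I$ is a conformal gradient, hence variational. Apply Theorem~\ref{main} at the origin and take the part of weight $2k$. This gives $I=c\,v_k+b\,G_k+U(W)$, where $c=0$ if $v_k$ is undefined, and $b=0$ unless $3\le k\le (n+1)/2$.

The variational invariant $bG_k+U$ is independent of $W$, so it equals its value at $W=0$. If $b\neq0$, this is a nonzero multiple of $\sigma_k$, contrary to [BG08]. So $b=0$ and $U=0$. This proves (b), and (a) for $2k\ne n$. The case $2k=n$ of (a) follows from (c).

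For (c) we need two lemmas. Let $\cJ_+$ be the ideal of $\cJ$ spanned by the elements of positive weight, and let ${\cal W}=\cJ_+/\cJ_+^2$.

\begin{lemma}\label{weyl}
Let $n\ge6$, and let $l\geq1$ be such that $\Omega^l$ is defined. For every Weyl tensor $w$ there is a linear form $\lambda$ on ${\cal W}$ which vanishes outside weight $2l$, vanishes on all $\Omega^j$, $j\ge1$, and satisfies
$$\lambda(K_eK_c\Omega^l_{ij})=w_{icje}+w_{jcie}.$$
\end{lemma}

\noindent{\bf Proof.} The irreducible module of Weyl tensors occurs once among the four-tensors symmetric in $ij$, as the tensors $w_{icje}+w_{jcie}$. We take $\lambda$ supported on the corresponding isotypic part of ${\cal W}$ in weight $2l$. It then suffices to show that $w_{icje}K_eK_c\Omega^l_{ij}$ has nonzero linear part for some $w$.

For $l=1$ we have $K_eK_c\Omega^1_{ij}=W_{cije}+W_{eijc}$, by the transformation law of the Bach tensor [G09, \S2].

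Let $l\ge2$. For a tensor $u$, the transformation law of the connection shows that $K_e\cD_cu-\cD_cK_eu$ is a sum of terms $g\otimes u$ with permuted indices. These are killed by $w$. Applying Lemma~\ref{jets}(b) twice, we get for the linear parts
$$w_{icje}K_eK_c\Omega^l_{ij}=-(l+2)\,w_{icje}\nabla_cK_e\Omega^{l-1}_{ij}
=(l+2)(l+1)\,w_{icje}\nabla_c\nabla_e\Omega^{l-2}_{ij}.$$
On the perturbation used in Lemma~\ref{jets}(a), this is a nonzero multiple of $w_{icje}E_{ij}p_cp_e$, which is not identically zero. \qed

\begin{lemma}\label{inj}
Let $n\geq 6$ and $2j\le n-4$. Let $A_E\in{\cal C}_j$ depend linearly on a trace-free symmetric tensor $E$, and suppose that
\begin{equation}\label{dbl}
\eta^2A_{\xi\xi}-2(\xi\eta)A_{\xi\eta}+\xi^2A_{\eta\eta}=0
\end{equation}
for all orthogonal null vectors $\xi,\eta$. Then $A=0$.
\end{lemma}

\noindent{\bf Proof.} Fix $\xi$, and choose a basis $\xi,\xi',e_1,\dots,e_{n-2}$ with the $e_i$ orthonormal and orthogonal to $\xi$. We begin with a cancellation rule.

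\smallskip
$(*)$ \emph{Let $B$ be a double form of degree at most $j$ in the $e_i$ in each factor. If $\eta^2B=0$ for all null $\eta\perp\xi$, then $B=0$.}
\smallskip

Indeed, taking $\eta=e_i\pm\sqrt{-1}\,e_m$ shows that $e_i^2B$ does not depend on $i$. So each of its monomials contains all the $e_i$ in both factors, and it vanishes because $j+1<n-2$. Then each monomial of $B$ contains every $e_i$ in at least one factor. Since $2j<n-2$, we get $B=0$.

Multiply (\ref{dbl}) by $\xi^2$. By $(*)$, $\xi^2A_{\xi\xi}=0$ for every null $\xi$. Replace $\xi$ by $\xi+t\eta$ in this identity. The coefficient of $t^2$ is
$$\eta^2A_{\xi\xi}+4(\xi\eta)A_{\xi\eta}+\xi^2A_{\eta\eta}=0.$$
Together with (\ref{dbl}) this gives
\begin{equation}\label{anti}
\eta^2A_{\xi\xi}=-\xi^2A_{\eta\eta}.
\end{equation}
Multiplying (\ref{anti}) by $\xi\otimes1$ or $1\otimes\xi$ and using $(*)$, we find that both annihilate $A_{\xi\xi}$. So $\eta^2A_{\xi\xi}$ is unchanged by $\eta\mapsto\eta+t\xi$. By Lemma~\ref{alg}(a), applied in a totally null plane, it is symmetric in $\xi$ and $\eta$. By (\ref{anti}) it vanishes, and $(*)$ gives $A_{\xi\xi}=0$. \qed

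\noindent{\bf Proof of Theorem~\ref{unique}(c).} Write $I=F(P,\Omega^1,\Omega^2,\dots)$. By (\ref{grad}), $\nabla_aV_a$ is a polynomial in $P$ and the $\Omega^l$. In the decomposition (\ref{free}), its term in $S^4$ is
$$\frac{\partial^2F}{\partial P_{ij}\partial P_{ab}}S^4_{ijab},$$
which must therefore vanish. By Lemma~\ref{alg}(b), $F$ is a combination of minors of $P$, and so $V$ does not contain $S^3$.

On diagonal matrices $F(P,0)$ is symmetric and affine in each eigenvalue, so it is a multiple of $\sigma_k$. Subtracting a multiple of $v_k$, which does not change $V$, we may assume that $F(P,0)=0$.

Suppose $F\ne0$. Since $\Omega^1$ is trace-free, $k\ge3$ and $n\ge6$. Let $f$ be the part of $F$ of lowest degree $d\ge1$ in $\Omega^1,\Omega^2,\dots$, and let $l\geq1$ be the least index such that $f$ depends on $\Omega^l$.

The powers of the ideal $\mathfrak m=\cJ_+\cR$ are preserved by $\nabla$, and $X^0\in\mathfrak m$. By (\ref{V}), at $S^3=0$ and modulo $\mathfrak m^{d+1}$,
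$$\nabla_aV_a\equiv(\cD_a-P_{ae}K_e)\sum_{m\ge l}
\big[(T\partial^m_{ij}f)_{ab}\cD_b\Omega^m_{ij}+(Q\partial^m_{ij}f)_{ac}K_c\Omega^m_{ij}\big],$$
where $\cD$ and $K$ treat $P$ as a constant. This is an element of ${\rm Sym}^d{\cal W}\,[P]$. The only factors of weight $2l$ from ${\cal W}$ on the right are the $K_eK_c\Omega^l_{ij}$. Apply the derivation defined by the form $\lambda$ of Lemma~\ref{weyl}. It kills every polynomial in $P$ and the $\Omega^j$, so
\begin{equation}\label{wq}
w_{icje}\,(PQ\partial^l_{ij}f)_{ec}=0\qquad\mbox{for all Weyl tensors }w.
\end{equation}

Fix the values of the $\Omega^m$, $m\geq1$, and write the part of $\partial^l_Ef$ of degree $j$ in $P$ as $\la A_E,P^j\ra/j!$ with $A_E\in{\cal C}_j$. Counting weights gives $j\le k-2$, so $2j\le n-4$. For $A\in{\cal C}_j$ and any symmetric $E'$,
$$\Big\la PQ\frac{\la A,P^j\ra}{j!},E'\Big\ra=\frac{\la E'A,P^{j+1}\ra}{(j+1)!}.$$
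Indeed, for $A=x_1^2\cdots x_j^2$ and $E'=x_0^2$ this is the expansion of a bordered determinant. Hence (\ref{wq}) with $w=(\xi\wedge\eta)^2$ gives (\ref{dbl}). By Lemma~\ref{inj}, $f$ does not depend on $\Omega^l$. This contradiction shows that $F=0$. \qed

\section{Variational invariants of second order}

In this section we leave the class of algebraic invariants.

\bigskip
\noindent{\bf Proof of Theorem~\ref{range}.} Let $I\in\cJ[P]$ satisfy (\ref{CF}). Then $I=\cE(L)$ with $L=I/(n-2k)$, so $I$ is variational and $V=0$. The coefficient of $S^3$ in (\ref{V}) and Lemma~\ref{alg}(b) show that $L$ is a combination of minors with coefficients in $\cJ$.

Conversely, let $L$ be such a combination. Its vector $V$ does not contain $S^3$, so $\cE(L)\in\cJ[P,S^3]$ by (\ref{grad}). The linearization of $\cE(L)$ has order at most three, with third order symbol $-\partial\cE(L)/\partial S^3$. It is formally self-adjoint, so this symbol vanishes. Thus $\cE(L)$ is of second order, and it satisfies (\ref{CF}) by Lemma~\ref{crit}.

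Finally, (\ref{hat}) is $\cE(\sigma_k)/(n-2k)$, and $T\sigma_k$ is divergence-free on locally conformally flat manifolds [V00]. \qed

We now compute $V$ for some invariants of weight six. Let $C_{ijm}=\nabla_mP_{ij}-\nabla_jP_{im}$ be the Cotton tensor and $B$ the Bach tensor. In the conventions of [FG12],
\begin{align*}
\nabla_iW_{ijlm}&=(3-n)C_{jlm},& K_iC_{jlm}&=-W_{ijlm},\\
\nabla_jB_{ij}&=(n-4)P_{jm}C_{jmi},& K_mB_{ij}&=(n-4)(C_{ijm}+C_{jim}).
\end{align*}
Put $\mu_a=P_{ij}C_{ija}$ and $\nu_a=W_{ajlm}C_{jlm}$. Using $T\sigma_3=\sigma_2\,{\rm Id}-\sigma_1P+P^2$, we obtain
\begin{align*}
V(\sigma_3)&=-\mu,& V(\la P,B\ra)&=3(n-4)\mu,\\
V(W_{iljm}P_{ij}P_{lm})&=2(n-3)\mu-\nu,& V(|C|^2)&=-2\nu .
\end{align*}
The first line confirms that $v_3=\sigma_3+\frac{1}{3(n-4)}\la P,B\ra$ is variational. With the second line we find that, for every $n\ge4$,
$$\sigma_3+\frac1{2(n-3)}W_{iljm}P_{ij}P_{lm}-\frac1{4(n-3)}|C|^2$$
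is a variational extension of $\sigma_3$ of second order. Unlike $v^{(6)}$, it is defined for $n=4$. By Lemma~\ref{jets}(a) it is not an algebraic invariant. So the list in Theorem~\ref{main} is no longer complete once $C$ is allowed.

\begin{remark}
Theorem~\ref{range} does not cover $2k=n$. For decompositions of general natural scalars of that weight, with no condition on the order, see Alexakis [A12] and Boulanger [Bo07]. We also do not know whether Theorem~\ref{unique}(c) remains true for odd $n<2k$.
\end{remark}

\begin{thebibliography}{CFG14}

\bibitem[A12]{A12} S. Alexakis, \emph{The decomposition of global conformal invariants}, Ann. of Math. Studies 182, Princeton, 2012.

\bibitem[AD80]{AD80} I. M. Anderson and T. Duchamp, On the existence of global variational principles, \emph{Amer. J. Math.} 102 (1980).

\bibitem[Bo07]{Bo07} N. Boulanger, General solutions of the Wess--Zumino consistency condition for the Weyl anomalies, \emph{JHEP} 07 (2007), 069.

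\bibitem[BG08]{BG08} T. Branson and A. R. Gover, Variational status of a class of fully nonlinear curvature prescription problems, \emph{Calc. Var. PDE} 32 (2008).

\bibitem[CLY19]{CLY19} J. S. Case, Y.-J. Lin and W. Yuan, Conformally variational Riemannian invariants, \emph{Trans. Amer. Math. Soc.} 371 (2019).

\bibitem[CF08]{CF08} S.-Y. A. Chang and H. Fang, A class of variational functionals in conformal geometry, \emph{Int. Math. Res. Not.} (2008); arXiv:0803.0333.

\bibitem[CFG14]{CFG14} S.-Y. A. Chang, H. Fang and C. R. Graham, A note on renormalized volume functionals, \emph{Differential Geom. Appl.} 33 (2014).

\bibitem[FG12]{FG12} C. Fefferman and C. R. Graham, \emph{The ambient metric}, Ann. of Math. Studies 178, Princeton, 2012.

\bibitem[G00]{G00} C. R. Graham, Volume and area renormalizations for conformally compact Einstein metrics, \emph{Rend. Circ. Mat. Palermo (2) Suppl.} 63 (2000).

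\bibitem[G09]{G09} C. R. Graham, Extended obstruction tensors and renormalized volume coefficients, \emph{Adv. Math.} 220 (2009); arXiv:0810.4203.

\bibitem[GJ07]{GJ07} C. R. Graham and A. Juhl, Holographic formula for $Q$-curvature, \emph{Adv. Math.} 216 (2007).

\bibitem[Lo71]{Lo71} D. Lovelock, The Einstein tensor and its generalizations, \emph{J. Math. Phys.} 12 (1971).

\bibitem[M26]{M26} \'A. J. Murcia, All theories of gravity with second-order traced field equations, arXiv:2610.12097.

\bibitem[OR10]{OR10} J. Oliva and S. Ray, A new cubic theory of gravity in five dimensions: black hole, Birkhoff's theorem and $C$-function, \emph{Class. Quantum Grav.} 27 (2010).

\bibitem[V00]{V00} J. Viaclovsky, Conformal geometry, contact geometry, and the calculus of variations, \emph{Duke Math. J.} 101 (2000).

\end{thebibliography}

\end{document}
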